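# A short proof that factorization tame twistings are quantum parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that factorization tame twistings on the Beilinson–Drinfeld Grassmannian of a reductive group are classified by quantum parameters. He deduced this from two other classification theorems, one for factorization line bundles and one for factorization gerbes. We give a direct proof that uses neither, and that treats all reductive groups and all smooth connected curves at once. We first show that smooth test schemes suffice. The classification then follows from the Bruhat decomposition and a residue computation.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero, and let $X$ be a smooth connected curve over $k$. Let $G$ be a connected reductive group with maximal torus $T$, Weyl group $W$ and cocharacter lattice $\Lambda$. Put $\mathfrak t=\Lambda\otimes k$, and let $\pi$ be the quotient of $\Lambda$ by the coroot lattice. Let $\mathfrak z\subset\mathfrak t$ be the centre of $\mathfrak g$, and let $\mathfrak g_1,\dots,\mathfrak g_r$ be the simple ideals of $\mathfrak g$. The map $\mathfrak z\to\pi\otimes k$ is an isomorphism.

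Write $\mathring\Omega$ for the sheaf of 1-forms with logarithmic poles at infinity. Let $\mathring{\mathrm{Par}}_G$ be the $k$-linear groupoid of pairs consisting of

- a $W$-invariant symmetric bilinear form on $\mathfrak t$, and
- an extension of $\underline{\mathfrak z}$ by $\mathring\Omega_X$, as Zariski sheaves of $k$-vector spaces.

The groupoid $\mathrm{Par}_G$ of quantum parameters is defined in the same way, using $\mathcal O_X$-module extensions of $\mathfrak z\otimes\mathcal O_X$ by $\omega_X$. Let $\mathring{\mathbf{Tw}}{}^{\mathrm{fact}}$ be the groupoid of factorization tame twistings on $\mathrm{Gr}=\mathrm{Gr}_{G,\mathrm{Ran}}$.

**Theorem** (Zhao [Z1, Theorem A and §5.5]).

(a) There is a canonical $k$-linear equivalence $\Psi:\mathring{\mathbf{Tw}}{}^{\mathrm{fact}}\to\mathring{\mathrm{Par}}_G$.

(b) The natural functor $\mathring{\mathrm{Par}}_G\to\mathrm{Par}_G$ is an equivalence if and only if $X$ is proper or $\mathfrak z=0$.

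(c) The functor $\Psi$ factors through an equivalence with the groupoid of enhanced $\Theta$-data.

### Previous work

The only earlier proof I know is that of [Z1]. It has three main ingredients.

1. The Tao–Zhao classification of factorization line bundles [TZ]. This uses the Brylinski–Deligne classification of extensions by $\mathbf K_2$ [BrD], Gaitsgory's construction of line bundles from them [Ga], Faltings's computation of Picard groups [Fa], and Tao's Pic-contractibility of the Ran space [T1]. The later treatment in [Z2] still takes full faithfulness from [TZ].
2. A classification of factorization gerbes for "motivic theories of gerbes". Applying it to tame gerbes uses purity of the Brauer group and a proper base change property obtained from the Riemann–Hilbert correspondence.
3. A computation of the cohomology of $\mathring\Omega$ using Voevodsky's sheaves with transfers.

Both classifications treat tori, simply connected groups, groups with simply connected derived group, and general groups in turn.

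### What is new

The theorem and the functor $\Psi$ are Zhao's. The proof is new and uses none of the three ingredients. It has two parts.

**Smooth test schemes suffice (§4).** The identity $\{z,z\}=\{z\}$ and Hartogs's principle show that the relevant line bundles do not change when marked points are added. Once points may be added, every family in $\mathrm{Gr}$ extends locally to a smooth base. This disposes of the nonreduced structure of $\mathrm{Gr}$ without classifying any line bundles.

**Only one-dimensional cells contribute (§§5–6).** Over smooth test schemes, tame twistings are $\mathring\Omega$-torsors. By excision, a torsor on the affine Grassmannian is controlled by its degrees on $r$ Schubert curves. After subtracting determinant classes, it descends to powers of $X$, where it is classified by residues along diagonals.

Several ideas come from elsewhere. The invariants in §6.1 are the $\theta$-data of Beilinson–Drinfeld [BD, §3.10], as used in [Z1]. The use of determinant lines for existence also follows [Z1]. The idempotence argument is modelled on the proof in [BD] that the Ran space is contractible. Descent to the rational Grassmannian was known by harder arguments [Ba; Zhu, §4.3; T1]. The lifting and doubling argument is modelled on Mathew's criterion for left Kan extension from smooth algebras [EHKSY, Appendix A]. Tao [T2] proved the related result that $\mathrm{Gr}$ is reduced, as a first step toward another approach to [TZ]. We do not use these results.

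Theorems B and C of [Z1], on ordinary twistings and on general gerbes, are neither used nor reproved here.

## 2. Definitions and standard inputs

Schemes are separated and of finite type over $k$. We write $X_S=X\times S$.

### 2.1. Grassmannians

An $S$-point of $\mathrm{Gr}$ is a triple $y=(\underline x,P,\alpha)$. Here $\underline x\subset X(S)$ is a nonempty finite set, $P$ is a $G$-bundle on $X_S$, and $\alpha$ trivializes $P$ away from the graphs of $\underline x$. Two points with disjoint graphs glue to a point $y\sqcup y'$.

Let $F$ be a presheaf of (higher) Picard groupoids. An object of $F$ on a presheaf $\mathcal Y$ is a compatible family $\mathcal T_y\in F(S)$, indexed by $y\in\mathcal Y(S)$. The groupoid $F^{\mathrm{fact}}$ consists of objects on $\mathrm{Gr}$ with coherently associative and commutative isomorphisms
$$\mathcal T_y\otimes\mathcal T_{y'}\cong\mathcal T_{y\sqcup y'}.$$
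Define $F^{\mathrm{fact}}_{\mathrm{sm}}$ in the same way, using only smooth $S$.

Put $\mathrm{Gr}_n=\mathrm{Gr}\times_{\mathrm{Ran}}X^n$, and stratify $X^n$ by which coordinates coincide. We use three standard facts; for the first two see [Zhu].

**(G1) Bruhat decomposition.** The fibre $\mathrm{Gr}_x$ over $x\in X(k)$ has connected components $\mathrm{Gr}_x^\theta$, for $\theta\in\pi$. Each is isomorphic to the neutral component $Y$. The reduction of $Y$ is a union of closed projective subschemes
$$\{o\}=Y_0\subset Y_1\subset\cdots,\qquad Y_i\setminus Y_{i-1}\cong\mathbb A^{n_i},\quad n_i\geq1.$$
Exactly $r$ of the $n_i$ equal $1$. These cells correspond to the affine simple reflections outside $W$.

**(G2) Convolution.** Call a map a *$Y$-bundle* if, over every test scheme, it is étale locally a product with fibre $Y$. Let $\widetilde{\mathrm{Gr}}_n$ classify chains $P_0\dashrightarrow\cdots\dashrightarrow P_n$, where $P_0$ is trivial and the $i$th arrow is an isomorphism away from $x_i$. Both $\mathrm{Gr}_n$ and $\widetilde{\mathrm{Gr}}_n$ are ind-proper over $X^n$. The components of $\widetilde{\mathrm{Gr}}_n$ are indexed by $\pi^n$, and the maps
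$$\widetilde{\mathrm{Gr}}{}^{\theta_1,\dots,\theta_n}\longrightarrow\widetilde{\mathrm{Gr}}{}^{\theta_1,\dots,\theta_{n-1}}\times X$$
are $Y$-bundles. Composition of arrows gives $m:\widetilde{\mathrm{Gr}}_n\to\mathrm{Gr}_n$. This map is an isomorphism over the open stratum and has a section over every stratum.

For $\lambda_\bullet\in\Lambda^n$, the bundles $P_i=\mathcal O(\lambda_1x_1+\dots+\lambda_ix_i)$ define a section $t^{\lambda_\bullet}:X^n\to\widetilde{\mathrm{Gr}}_n$. It lies in the component indexed by the classes of the $\lambda_i$.

**(G3) Drinfeld–Simpson** [DS, Theorem 1]. If $\overline X$ is a smooth proper connected curve, every $G$-bundle on $\overline X_S$ has a Borel reduction étale locally on $S$.

### 2.2. The éh topology

This topology is generated by étale covers and abstract blow-ups. An abstract blow-up of $V$ consists of a closed subscheme $Z$ and a proper map $V'\to V$ that is an isomorphism away from $Z$. By noetherian induction, a proper map with sections over the strata of a finite stratification is an éh cover.

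**(E1)** An éh sheaf of spaces takes abstract blow-up squares to Cartesian squares [AHW, Theorem 3.2.5].

**(E2)** A truncated éh sheaf satisfies $F(V)=\lim F(S)$, with the limit over smooth $S\to V$. This is the comparison lemma for sites, since every scheme is éh locally smooth by Hironaka's theorem. In particular $F^{\mathrm{fact}}=F^{\mathrm{fact}}_{\mathrm{sm}}$ for such $F$.

**(E3)** Every éh cover of a smooth scheme is refined by an étale cover of an iterated blow-up along smooth centres [Ge, Corollary 2.6].

### 2.3. Logarithmic forms

For smooth $S$, put $\mathring\Omega(S)=H^0(\overline S,\Omega^1(\log\partial\overline S))$, where $\overline S$ is a normal crossings compactification. This is independent of $\overline S$ and functorial in $S$. A form $\omega$ belongs to it exactly when $d+\omega$ is a flat connection with regular singularities, and regularity can be tested on curves [D1, §§II.3–4; D2, §3.2].

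Let $U\subset S$ be a dense open. A form in $\mathring\Omega(U)$ has a constant residue along each prime divisor of $S$. It lies in $\mathring\Omega(S)$ exactly when these residues vanish, as one checks in codimension one on $\overline S$. The Künneth formula gives
$$\mathring\Omega(S\times\mathbb P^n)=\mathring\Omega(S).\tag{1}$$

Extend $\mathring\Omega$ to all schemes by the limit formula in (E2). The result is an éh sheaf. Indeed, differential forms satisfy h-descent on smooth schemes [HJ, Theorem 3.6]. Closedness descends, and so does regularity, because a curve lifts generically to a cover after a finite extension of its function field.

### 2.4. Tame twistings

We recall the definition from [Z1, §§3.3–3.4]. Let $\mathring{\mathbf{Loc}}$ be the stack of rank-one crystals that are regular on all smooth test schemes. Tame gerbes and tame twistings are
$$\mathring{\mathbf{Ge}}=B_{\text{éh}}\mathring{\mathbf{Loc}},\qquad
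\mathring{\mathbf{Tw}}=\operatorname{Fib}(\mathring{\mathbf{Ge}}\to B^2\mathbb G_m),$$
where $B^2\mathbb G_m$ is sheafified in the derived éh topology.

Crystals satisfy h-descent [GR, Propositions 2.4.4 and 3.2.2], and regularity descends as above. So the loop stack of $\mathring{\mathbf{Ge}}$ is $\mathring{\mathbf{Loc}}$. Line bundles satisfy derived h-descent [HLP, Theorem 3.3.1], so the loop stack of $B^2\mathbb G_m$ is $\mathbf{Pic}$. The definition therefore gives a fibre sequence of étale stacks
$$\mathring{\mathbf{Loc}}\to\mathbf{Pic}\to\mathring{\mathbf{Tw}}\to\mathring{\mathbf{Ge}}.\tag{2}$$
Twistings carry the $k$-linear structure given by scaling connection forms. From now on we use only this structure and the sequence (2) on classical schemes.

## 3. Tame twistings on smooth schemes

A *torsor* will mean an éh $\mathring\Omega$-torsor. Torsors form a $k$-linear éh stack $\mathbf{Tors}$, which we write additively.

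By (2), every tame twisting is éh locally trivial. On a smooth $S$, the automorphisms of the trivial twisting are the regular flat connections on $\mathcal O_S$, that is, $\mathring\Omega(S)$. Hence the éh sheafification of $\mathring{\mathbf{Tw}}$ is $\mathbf{Tors}$. A line bundle $L$ maps to the torsor $[L]$ induced by $d\log$.

For a divisor $D=\sum a_iD_i$ with coefficients in $k$, put $[D]=\sum a_i[\mathcal O(D_i)]$. Let $s$ be a section, over a dense open, of an étale locally trivial torsor $\mathcal T$ on a smooth scheme. It has a divisor, given locally by
$$\operatorname{div}(s)=\operatorname{res}(s-s_0)$$
for any local section $s_0$. By §2.3, $s$ extends uniquely to an isomorphism $[\operatorname{div}(s)]\cong\mathcal T$. On a smooth proper connected curve, the residue theorem shows that $\deg[D]=\deg D\in k$ is well defined.

**Lemma 1.** Let $S$ be smooth and connected.

(a) Every torsor on $S$ is isomorphic to some $[D]$.

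(b) The functor $\mathring{\mathbf{Tw}}(S)\to\mathbf{Tors}(S)$ is an equivalence.

(c) For $n\ge1$, the functor $(\mathcal T,c)\mapsto\mathrm{pr}^*\mathcal T+c[\mathcal O(1)]$ is an equivalence $\mathbf{Tors}(S)\times k\to\mathbf{Tors}(S\times\mathbb P^n)$.

*Proof.* (a) Suppose first that $\mathcal T$ is étale locally trivial. It then has a section on a finite Galois cover of a dense open. Averaging gives a section $s$ on that open, so $\mathcal T\cong[\operatorname{div}(s)]$.

By (E3), it remains to descend the assertion along a blow-up $b:S'\to S$ with smooth connected centre $Z$ of codimension at least two. Let $Z'$ be the exceptional divisor. After subtracting a divisor class on $S$, we may assume $b^*\mathcal T\cong c[Z']$. This torsor is trivial on a line contracted by $b$, so $c=0$. Thus $\mathcal T$ has a section over $S'$. Applying (1) locally on $Z$ gives $\Gamma(Z,\mathcal T)=\Gamma(Z',\mathcal T)$. By (E1), the section descends to $S$.

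(b) The functor is bijective on automorphisms, and it is essentially surjective by (a). Suppose a twisting has trivial image. Its gerbe is then trivial, because the map to the éh sheaf $\mathring{\mathbf{Ge}}$ factors through $\mathbf{Tors}$. By (2), the twisting comes from a line bundle, so it is Zariski locally trivial. On such twistings the functor is fully faithful, since it identifies the automorphism sheaves. Hence the twisting is trivial.

(c) This follows from (a), (1) and $\operatorname{Pic}(S\times\mathbb P^n)=\operatorname{Pic}(S)\oplus\mathbb Z$. The number $c$ is recovered as the degree on a line. ∎

## 4. Smooth test schemes suffice

**Proposition 2.** Let $\mathcal L$ be a factorization line bundle on $\mathrm{Gr}$. Let $\tau$ be a trivialization of $\mathcal L$ over smooth test schemes, compatible with factorization. Then $\tau$ extends uniquely to a factorization trivialization over all test schemes.

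Fix $(\mathcal L,\tau)$. For $y=(\underline x,P,\alpha)\in\mathrm{Gr}(S)$ and a finite set $\underline z\subset X(S)$, write $y\cup\underline z=(\underline x\cup\underline z,P,\alpha)$.

### 4.1. Adding marked points

**Lemma 3.** There are isomorphisms $u:\mathcal L_y\to\mathcal L_{y\cup\underline z}$ depending only on $y$ and $y\cup\underline z$. They are compatible with base change, composition and factorization. They preserve $\tau$ when $S$ is smooth.

*Proof.* Work with the universal points $z_1,\dots,z_n$ over $S\times X^n$. Let $U_n$ be the open set where they avoid $\underline x$. It is the complement of a relative Cartier divisor over $S$. So it is schematically dense, and it remains so after base change in $S$ or removal of diagonals.

On $U_n$ we have $y\cup\underline z=y\sqcup e_{\underline z}$, where $e_{\underline z}$ is the trivial bundle marked by $\underline z$. Since $e_{\underline z}$ comes from the smooth scheme $X^n$, tensoring with $\tau(e_{\underline z})$ gives
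$$u_n:\mathcal L_y\xrightarrow{\ \sim\ }\mathcal L_{y\cup\{z_1,\dots,z_n\}}\qquad\text{on }U_n.$$

We claim that $u_1$ extends to an isomorphism on $S\times X$. On $S\times X^2$, consider the line bundle
$$\mathcal N=\mathcal L_{y\cup\{z_1,z_2\}}\otimes\mathcal L_{y\cup\{z_1\}}^{-1}\otimes\mathcal L_{y\cup\{z_2\}}^{-1}\otimes\mathcal L_y.$$
Over $U_2$ it has the trivialization $v=u_2\otimes u_1(z_1)^{-1}\otimes u_1(z_2)^{-1}$.

Let $u_1'$ be the map $u_1$ that adds $z_2$ to $y\cup\{z_1\}$. Off the diagonal, associativity gives $u_2=u_1'\circ u_1(z_1)$, so
$$v=u_1'\otimes u_1(z_2)^{-1}.$$
The right side is a trivialization wherever $z_2$ avoids $\underline x\cup\{z_1\}$. By symmetry, $v$ extends as a trivialization to the complement of the locus where both $z_1$ and $z_2$ meet $\underline x$. That locus is locally cut out by a regular sequence of length two. By Hartogs's principle, $v$ and $v^{-1}$ extend across it.

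Now restrict to $z_1=z_2=z$. Since $\{z,z\}=\{z\}$, the map $u_2$ restricts to $u_1$. Hence $v$ restricts to $u_1^{-1}$, which proves the claim.

Off the diagonals, $u_n$ is a composite of maps $u_1$, so it also extends. The $u_n$ are symmetric in the $z_i$ and unchanged by repeating a point. They are also compatible with base change, composition, factorization and $\tau$. Each of these identities holds on the dense open where the maps were first defined, hence everywhere.

Specializing gives maps $u_{y,\underline z}$. If $\underline z\subset\underline x$, then $u_{y,\underline z}$ is an idempotent automorphism, hence the identity. Consequently $u_{y,\underline z}=u_{y,\underline x\cup\underline z}$ for every $\underline z$. ∎

Let $\mathrm{Gr}^{\mathrm{rat}}(S)$ be the set of isomorphism classes of pairs $(P,\alpha)$, where $\alpha$ trivializes $P$ outside some effective divisor $D\subset X_S$ that is finite and flat over $S$. We call $D$ a *support*. Two trivializations are identified if they agree outside a larger support.

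After a finite flat cover of $S$, a support becomes a sum of graphs, so $(P,\alpha)$ lifts to $\mathrm{Gr}$. Any two lifts become equal on taking the union of their marked points. By Lemma 3 and flat descent, $\mathcal L$ descends to $\mathrm{Gr}^{\mathrm{rat}}$. Its factorization isomorphisms descend to pairs with disjoint supports, compatibly with enlargements of the supports that keep them disjoint.

### 4.2. Extending to a smooth base

**Lemma 4.** Let $y\in\mathrm{Gr}^{\mathrm{rat}}(S)$ have support $D$, and let $s\in S(k)$. After passing to an étale neighbourhood of $s$, the point $y$ is the pullback of some $\tilde y\in\mathrm{Gr}^{\mathrm{rat}}(M)$ with $M$ smooth. One can choose a support $\widetilde D$ of $\tilde y$ such that, as sets, $D\subset\widetilde D_S$ and $D_s=\widetilde D_s$.

For example, the loop $1+\epsilon/t$ in $\mathbb G_m$, with $\epsilon^2=0$, extends to $(t+a)/t$ over the $a$-line.

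*Proof.* Write $y=(P,\alpha)$. Use $\alpha$ to extend $P$ to the completed curve, and apply (G3). A bundle for a Borel subgroup is trivial over a semilocal ring. So, after shrinking $S$, we may assume that $P$ is trivial on a Zariski neighbourhood $V$ of $D$. Then $\alpha$ is given by a map $g:V\setminus D\to G$.

Take $S$ affine and embed it as a closed subscheme of $M=\mathbb A^N$. Let $\eta$ be the generic point of $X\times s$. The translates of the big cell cover $G$, and each is an open subset of an affine space. Therefore
$$G(\mathcal O_{X_M,\eta})\to G(\mathcal O_{X_S,\eta})$$
is surjective. Choose an open $U\ni\eta$ in $X_M$ with $U_S\subset V\setminus D$, and a map $\tilde g:U\to G$ extending $g|_{U_S}$.

Choose an affine open $V'\subset X_M$ containing $D_s$ and $\eta$. Choose a function on $V'$ that vanishes on $V'\setminus U$ but not at $\eta$, and let $H$ be its zero scheme. Then $H$ contains the points of $D_s$, and it is flat and quasi-finite over $M$ at all points over $s$. After replacing $M$ by an étale neighbourhood of $s$, and $S$ by its preimage, we can write
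$$H=\widetilde D\sqcup H',$$
with $\widetilde D$ finite and flat over $M$ and $\widetilde D_s=D_s$ as sets. This is the usual decomposition of a quasi-finite scheme over a henselian base.

Put $V''=V'\setminus H'$, so that $V''\setminus\widetilde D\subset U$. Since $D$ and $\widetilde D$ are finite over their bases, we may shrink $M$ until $D\subset V''$ and $\widetilde D_S\subset V$. As $D$ misses $U$, it then lies in $\widetilde D$ as a set.

Glue the trivial bundles on $V''$ and $X_M\setminus\widetilde D$ by $\tilde g$. This defines $\tilde y$. Over $S$, both $y$ and $\tilde y$ are described by the transition function $g$ on the cover $\{V\cap V'',\,X_S\setminus\widetilde D_S\}$. So they agree. ∎

### 4.3. Proof of Proposition 2

By Lemma 3, $\tau$ is well defined on $\mathrm{Gr}^{\mathrm{rat}}(k)$.

*Smooth bases.* Let $y\in\mathrm{Gr}^{\mathrm{rat}}(M)$ with $M$ smooth. Split a support into graphs and resolve singularities. This gives a proper surjection $M'\to M$, with $M'$ smooth, over which $y$ lifts to $\mathrm{Gr}$. So $\tau$ defines a map from $M'$ to the total space of $\mathcal L_y$, constant on the closed fibres of $M'\to M$. Its reduced image is proper and bijective over $M$. Since $M$ is normal and the characteristic is zero, this image is the graph of a section. Thus the values of $\tau$ at $k$-points form a regular trivialization $\tau(y)$.

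*Arbitrary bases.* By Lemma 4, any $y\in\mathrm{Gr}^{\mathrm{rat}}(S)$ is étale locally pulled back from a smooth base. Define $\tau(y)$ locally by pullback. We must show that two presentations $y=f_i^*y_i$, with $f_i:S\to M_i$ for $i=1,2$, give the same section.

Take all these schemes affine. Replacing both $M_i$ by $M=M_1\times M_2\times\mathbb A^N$, we may assume that $y_1,y_2\in\mathrm{Gr}^{\mathrm{rat}}(M)$ agree on a closed subscheme $S\subset M$. Form the affine scheme
$$M^{(2)}=M\sqcup_SM.$$
By Milnor patching [Fe, Théorème 2.2], $y_1$ and $y_2$ glue to a point of $\mathrm{Gr}^{\mathrm{rat}}(M^{(2)})$. As a support, take the pullback of a common support along the folding map $M^{(2)}\to M$.

Apply Lemma 4 to this point. Étale locally on $M^{(2)}$, we obtain a section of $\mathcal L$ that agrees with $\tau$ at all $k$-points. The two copies of $M$ are reduced, so this section restricts to $\tau(y_1)$ on one and to $\tau(y_2)$ on the other. Hence $\tau(y_1)|_S=\tau(y_2)|_S$. The local definitions therefore glue and commute with base change.

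*Factorization.* By Lemma 4, two points with disjoint supports extend locally to a common smooth base, still with disjoint supports. On that base, compatibility with factorization can be checked at $k$-points, where it is given.

*Uniqueness.* Any factorization trivialization extending $\tau$ is preserved by $u_n$ on $U_n$, hence everywhere. It therefore descends to $\mathrm{Gr}^{\mathrm{rat}}$. There it is determined by its values at $k$-points, by Lemma 4. ∎

**Corollary 5.** The functor $\mathring{\mathbf{Tw}}{}^{\mathrm{fact}}\to\mathbf{Tors}^{\mathrm{fact}}$ is fully faithful.

*Proof.* Let $K(F)$ be the fibre of $F^{\mathrm{fact}}\to F^{\mathrm{fact}}_{\mathrm{sm}}$. This construction preserves limits, so (2) gives a fibre sequence
$$K(\mathbf{Pic})\to K(\mathring{\mathbf{Tw}})\to K(\mathring{\mathbf{Ge}}).$$
The first term is contractible by Proposition 2, and the last by (E2). Hence so is the middle term. Finally, Lemma 1(b) and (E2) give
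$$\mathring{\mathbf{Tw}}{}^{\mathrm{fact}}_{\mathrm{sm}}=\mathbf{Tors}^{\mathrm{fact}}_{\mathrm{sm}}=\mathbf{Tors}^{\mathrm{fact}}.\qquad∎$$

## 5. Only one-dimensional cells contribute

Each one-dimensional cell in (G1) gives a map $\mathbb P^1\to Y$. For a torsor $\mathcal T$ on $Y$, let $d(\mathcal T)\in k^r$ be the vector of its degrees on these curves.

**Lemma 6.**

(a) A torsor $\mathcal T$ on $Y$ is trivial if and only if $d(\mathcal T)=0$.

(b) Let $p:\mathcal Y\to B$ be a $Y$-bundle over an ind-scheme. Then $p^*$ is fully faithful on torsors. If $B$ is connected, any torsor on $\mathcal Y$ that is trivial on one closed fibre is a pullback from $B$.

*Proof.* Let $S$ be smooth and connected, and let $\mathcal T$ be a torsor on $S\times Y$. By Lemma 1(c), the vector $d(\mathcal T|_{s\times Y})$ is independent of $s$. We claim that if it vanishes, every section over $S\times o$ extends uniquely to $S\times Y$.

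Add one cell $Y_i\setminus Y_{i-1}=\mathbb A^n$ at a time. The closure of the diagonal copy of $\mathbb A^n$ in $Y_i\times\mathbb P^n$ is proper over both factors, and it is an isomorphism over $\mathbb A^n$ in each. Applying (E1) twice identifies the following two groupoids:

- torsors on $S\times Y_i$ with a section over $S\times Y_{i-1}$;
- torsors on $S\times\mathbb P^n$ with a section over $S\times\mathbb P^{n-1}$.

By Lemma 1(c), the second is contractible for $n\geq2$. For $n=1$ it is the discrete group $k$, measured by the degree. This proves the claim, and (a) is the case where $S$ is a point.

For the trivial torsor, the claim gives $\mathring\Omega(S\times Y)=\mathring\Omega(S)$. For $\mathcal T-\mathrm{pr}^*(\mathcal T|_{S\times o})$, it shows that $\mathcal T$ is a pullback whenever its degrees vanish.

Now let $p$ be any $Y$-bundle. Locally for the éh topology it has the form $S\times Y\to S$ with $S$ smooth. So $p_*\mathring\Omega=\mathring\Omega$, which gives full faithfulness. Triviality of a torsor on closed fibres is constant along every connected smooth scheme mapping to $B$. If $B$ is connected, it is therefore constant on $B(k)$. A torsor trivial on one fibre is thus locally a pullback, and the local descents glue by full faithfulness. ∎

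## 6. The classification

### 6.1. The invariants

Let $\mathcal T\in\mathbf{Tors}^{\mathrm{fact}}$. For $\lambda_\bullet\in\Lambda^n$, let $\mathcal T^{\lambda_\bullet}$ be its pullback to $X^n$ along $m\circ t^{\lambda_\bullet}$. Away from the diagonals, factorization gives an isomorphism
$$\sum_i\mathrm{pr}_i^*\mathcal T^{\lambda_i}\longrightarrow\mathcal T^{\lambda_\bullet}.$$
For $n=2$, write its divisor as $\kappa(\lambda_1,\lambda_2)\Delta$. Near the generic point of $\Delta_{ij}$ the other points factor off. So for every $n$ it extends to
$$\sum_i\mathrm{pr}_i^*\mathcal T^{\lambda_i}+\sum_{i<j}\kappa(\lambda_i,\lambda_j)[\Delta_{ij}]\xrightarrow{\ \sim\ }\mathcal T^{\lambda_\bullet}.\tag{3}$$

The function $\kappa$ is symmetric because factorization is commutative. To see that it is bilinear, note that the factorization isomorphism separating $\nu$ from $(\lambda,\mu)$ has divisor $\kappa(\lambda,\nu)\Delta_{13}+\kappa(\mu,\nu)\Delta_{23}$. Restricting it to $\Delta_{12}$ gives $\kappa(\lambda+\mu,\nu)=\kappa(\lambda,\nu)+\kappa(\mu,\nu)$.

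Since $\mathcal O(-\Delta)|_\Delta=\omega_X$, restricting (3) to the diagonal gives
$$c_{\lambda,\mu}:\mathcal T^\lambda+\mathcal T^\mu\xrightarrow{\ \sim\ }\mathcal T^{\lambda+\mu}+\kappa(\lambda,\mu)[\omega_X].$$
These maps are associative: restrict (3) for $n=3$ to the small diagonal through $\Delta_{12}$ and through $\Delta_{23}$. They are commutative because the swap acts on $\omega_X$ by $-1$, and $d\log(-1)=0$. Therefore the torsors
$$E(\lambda)=\mathcal T^\lambda+\tfrac12\kappa(\lambda,\lambda)[\omega_X]\tag{4}$$
are the fibres of an extension of $\underline\Lambda$ by $\mathring\Omega_X$, as Zariski sheaves of abelian groups.

For any abelian group $A$, extensions of $\underline A$ by $\mathring\Omega_X$ are equivalent to $k$-linear extensions of $\underline{A\otimes k}$ by $\mathring\Omega_X$, because $k$ is flat over $\mathbb Z$. So we may regard $E$ as an extension of $\underline{\mathfrak t}$. Define
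$$\Psi(\mathcal T)=(\kappa,E|_{\mathfrak z}).$$
This construction is $k$-linear. We show in §6.3 that $\kappa$ is $W$-invariant.

### 6.2. Two families of examples

Both families come from line bundles, so they lift to $\mathring{\mathbf{Tw}}{}^{\mathrm{fact}}$.

**Determinants.** Let $V$ be a representation of $G$. The relative determinant of $V_P$ and $V\otimes\mathcal O$ is a graded factorization line bundle. Its square is an ordinary factorization line bundle. Let $\mathcal D_V$ be one half of the class of this square.

In rank one, the relative determinant of $\mathcal O(ax_1+bx_2)$ differs from the product of those of $\mathcal O(ax_1)$ and $\mathcal O(bx_2)$ by $\mathcal O(ab\Delta)$. Indeed, each increase of $b$ by one contributes an extra factor $\mathcal O(ax_1)|_{x_2}=\mathcal O(a\Delta)$. Summing over the weights of $V$, the form of $\mathcal D_V$ is
$$\kappa_V(\lambda,\mu)=\operatorname{tr}_V(\lambda\mu).$$

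These forms span the $W$-invariant symmetric forms. Indeed, $\mathfrak t$ is the sum of $\mathfrak z$ and the pairwise nonisomorphic nontrivial irreducible $W$-modules $\mathfrak t\cap\mathfrak g_i$. The representations $\mathfrak g_i$ give the Killing forms on the latter, and the characters of $G$ give forms spanning $\operatorname{Sym}^2\mathfrak z^*$.

**Fibres at a point.** Let $\chi$ be a character of $G$ and let $x\in X(k)$. Then $y\mapsto\chi(P)|_{x\times S}$ is a factorization line bundle. It has $\kappa=0$ and $E(\lambda)=\langle\chi,\lambda\rangle[x]$. By Lemma 1(a), these extensions span
$$\operatorname{Ext}^1(\underline{\mathfrak z},\mathring\Omega_X)=\mathfrak z^*\otimes H^1(X,\mathring\Omega).$$

Thus every object of $\mathring{\mathrm{Par}}_G$ is isomorphic to the invariant of a factorization tame twisting.

### 6.3. Torsors of degree zero

Fix $x_0\in X(k)$. For $\mathcal T\in\mathbf{Tors}^{\mathrm{fact}}$, let $d(\mathcal T)\in k^r$ be its degree vector on $\mathrm{Gr}^0_{x_0}$.

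**Lemma 7.** Suppose $d(\mathcal T)=0$. Then on each component $\widetilde{\mathrm{Gr}}{}^{\theta_\bullet}$, the torsor $m^*\mathcal T$ descends canonically to a torsor $\mathcal T^{\theta_\bullet}$ on $X^n$. Moreover, $\kappa$ factors through $\pi\times\pi$, and $E$ is canonically pulled back from an extension $\overline E$ of $\underline\pi$.

*Proof.* Consider the $Y$-bundle $\widetilde{\mathrm{Gr}}{}^{\theta,0}\to\widetilde{\mathrm{Gr}}{}^{\theta}\times X$. By factorization and Lemma 6(a), $m^*\mathcal T$ is trivial on a fibre with $x_1\ne x_2=x_0$. By Lemma 6(b), it is trivial on every closed fibre. A fibre with $x_1=x_2=x$ maps isomorphically onto $\mathrm{Gr}_x^\theta$. Hence $\mathcal T$ is trivial on every $\mathrm{Gr}_x^\theta$.

Over a point of $X^n$ with distinct coordinates, the fibre of $\widetilde{\mathrm{Gr}}{}^{\theta_\bullet}$ is $\prod_i\mathrm{Gr}_{x_i}^{\theta_i}$. By factorization, $m^*\mathcal T$ is trivial there. Now apply Lemma 6(b) successively to the $n$ $Y$-bundles whose composite is $\widetilde{\mathrm{Gr}}{}^{\theta_\bullet}\to X^n$. At each step the descended torsor is still trivial over the chosen point, by full faithfulness. This produces $\mathcal T^{\theta_\bullet}$.

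Pullback along $t^{\lambda_\bullet}$ identifies $\mathcal T^{\lambda_\bullet}$ with $\mathcal T^{\theta_\bullet}$ for every lift $\lambda_\bullet$ of $\theta_\bullet$. By full faithfulness, the factorization isomorphism on $\widetilde{\mathrm{Gr}}{}^{\theta,\theta'}$ descends to $X^2\setminus\Delta$. Likewise, the map $m:\widetilde{\mathrm{Gr}}{}^{\theta,\theta'}|_\Delta\to\widetilde{\mathrm{Gr}}{}^{\theta+\theta'}$ induces an isomorphism $\mathcal T^{\theta,\theta'}|_\Delta\cong\mathcal T^{\theta+\theta'}$. These two isomorphisms determine $\kappa(\lambda,\mu)$ and $c_{\lambda,\mu}$, which therefore depend only on the classes of $\lambda$ and $\mu$ in $\pi$. ∎

**Corollary 8.** For every $\mathcal T\in\mathbf{Tors}^{\mathrm{fact}}$, the form $\kappa$ is $W$-invariant. If $\kappa=0$, then $d(\mathcal T)=0$.

*Proof.* The $r$ Killing forms are linearly independent on the coroot lattice. By Lemma 7, no nonzero linear combination of the $\mathcal D_{\mathfrak g_i}$ has degree vector zero. So their degree vectors form a basis of $k^r$, and we can write
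$$\mathcal T\cong\sum_i a_i\mathcal D_{\mathfrak g_i}+\mathcal T_0,\qquad d(\mathcal T_0)=0.$$
The form of $\mathcal T_0$ factors through $\pi$, on which $W$ acts trivially. Hence $\kappa$ is $W$-invariant. If $\kappa=0$, restricting to the coroot lattice shows that all $a_i$ vanish. ∎

### 6.4. Full faithfulness

**Proposition 9.** The functor $\Psi:\mathbf{Tors}^{\mathrm{fact}}\to\mathring{\mathrm{Par}}_G$ is fully faithful.

*Proof.* By additivity, it suffices to take $\mathcal T$ with $\kappa=0$ and show that its factorization sections correspond bijectively to splittings of $E|_{\mathfrak z}$.

By Corollary 8, Lemma 7 applies. Since $\mathfrak z\cong\pi\otimes k$, splittings of $E|_{\mathfrak z}$ are the same as splittings of $\overline E$. By Lemma 6(b), these are the sections $s$ of $\mathcal T$ over $\mathrm{Gr}_1$ whose pullbacks $s^\lambda=(t^\lambda)^*s$ satisfy
$$c_{\lambda,\mu}(s^\lambda+s^\mu)=s^{\lambda+\mu}.\tag{5}$$
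We must show that each such $s$ extends uniquely to a factorization section.

For each stratum $\Sigma\subset X^n$, factorization and $s$ prescribe a section $s_\Sigma$ over $\mathrm{Gr}_n|_\Sigma$. Equality of sections can be checked over the strata, because every connected smooth test scheme has a dense open lying over a single stratum. This proves uniqueness. It also shows that it suffices to find, for each $n$, a section on $\mathrm{Gr}_n$ restricting to all the $s_\Sigma$. Compatibility with diagonals, permutations and factorization is then automatic.

Since $\kappa=0$, (3) turns $\sum_i\mathrm{pr}_i^*s^{\lambda_i}$ into a section $s^{\lambda_\bullet}$ of $\mathcal T^{\lambda_\bullet}$ over all of $X^n$. Its restriction to $\Delta_{ij}$ is the corresponding section for the tuple in which $\lambda_i,\lambda_j$ are replaced by their sum. Indeed, at the generic point of $\Delta_{ij}$ this is (5). By induction, $s^{\lambda_\bullet}$ agrees over every stratum $\Sigma$ with the pullback of $s_\Sigma$.

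On each component of $\widetilde{\mathrm{Gr}}_n$, choose a section $t^{\lambda_\bullet}$. By Lemma 7, $s^{\lambda_\bullet}$ pulls back to a section $\tilde s$ of $m^*\mathcal T$ on that component. Over a stratum $\Sigma$, the difference $\tilde s-m^*s_\Sigma$ is a form pulled back from $\Sigma$, by Lemma 6(b). It vanishes along $t^{\lambda_\bullet}$, so it is zero.

It follows that the two pullbacks of $\tilde s$ to $\widetilde{\mathrm{Gr}}_n\times_{\mathrm{Gr}_n}\widetilde{\mathrm{Gr}}_n$ agree. By (G2), $m$ is ind-proper and has sections over the strata, so it is an éh surjection. Thus $\tilde s$ descends to the required section on $\mathrm{Gr}_n$. ∎

## 7. Proof of the theorem

**(a)** The composite
$$\mathring{\mathbf{Tw}}{}^{\mathrm{fact}}\to\mathbf{Tors}^{\mathrm{fact}}\xrightarrow{\ \Psi\ }\mathring{\mathrm{Par}}_G$$
is $k$-linear. It is fully faithful by Corollary 5 and Proposition 9, and essentially surjective by §6.2.

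**(b)** There is nothing to prove if $\mathfrak z=0$. Otherwise, the functor is an equivalence exactly when $H^i(X,\mathring\Omega)\to H^i(X,\omega_X)$ is bijective for $i=0,1$.

Let $X$ be proper. For $i=0$ this holds by definition. By Lemma 1(a), $H^1(X,\mathring\Omega)$ is spanned by the classes $[x]$ of points. These classes are all equal, since for $x\neq x'$ Riemann–Roch gives a form whose only poles are simple poles at $x,x'$ with residues $1,-1$. Their common image $c_1(\mathcal O(x))$ is a basis of $H^1(X,\omega_X)$. So the map is bijective for $i=1$ as well.

If $X$ is not proper, then $H^0(X,\mathring\Omega)$ is finite-dimensional and $H^0(X,\omega_X)$ is not.

**(c)** A $\Theta$-datum in the sense of [Z1, §5.3] is a system $(\kappa,\mathcal T^\lambda,c_{\lambda,\mu})$ as in §6.1. Under the shift (4), it is a pair $(\kappa,E)$ with $E$ an extension of $\underline{\mathfrak t}$.

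Let $G_{\mathrm{sc}}$ be the simply connected cover of the derived group, with Cartan subalgebra $\mathfrak t_{\mathrm{der}}$. An *enhanced* datum has $W$-invariant $\kappa$, together with an isomorphism $\varepsilon$ from $E|_{\mathfrak t_{\mathrm{der}}}$ to a standard extension $E_\kappa$. This $E_\kappa$ is the invariant of a $k$-linear combination of factorization line bundles for $G_{\mathrm{sc}}$ with form $\kappa|_{\mathfrak t_{\mathrm{der}}}$.

By (a) for $G_{\mathrm{sc}}$, there is exactly one factorization tame twisting with that form, up to unique isomorphism. So pulling $\mathcal T$ back to $G_{\mathrm{sc}}$ supplies $\varepsilon$, and $\Psi$ lifts to enhanced $\Theta$-data. Since $\mathfrak t=\mathfrak z\oplus\mathfrak t_{\mathrm{der}}$, the functor $(\kappa,E,\varepsilon)\mapsto(\kappa,E|_{\mathfrak z})$ is an equivalence. By (a), the lift is an equivalence too. ∎
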